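# Homogenization with linear growth under an $\mathcal A$-free constraint: a short proof by packing translates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the homogenization theorem of Matias, Morandotti and Santos for nonconvex integrands of linear growth under a constant-rank differential constraint. Both parts of the lower bound follow from one inequality, obtained by placing translated copies of the given sequence on a torus. One copy gives the absolutely continuous part, and many equidistributed copies give the singular part. The proof uses no tangent measures, no structure theory of $\mathcal A$-free measures, no convexity property of the homogenized integrand and no Reshetnyak theorem.

## 1. The theorem

Let $\Omega\subset\mathbb R^N$, $N\ge2$, be a bounded open set, let $Q=(-\frac12,\frac12)^N$, and fix $1<q<\frac N{N-1}$. Let

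$$\mathcal A=\sum_{i=1}^N A^{(i)}\partial_i,\qquad \mathbb A(\xi)=\sum_{i=1}^N\xi_iA^{(i)},\qquad A^{(i)}\in\mathbb R^{M\times d},$$

and assume that the rank of $\mathbb A(\xi)$ is the same for all $\xi\neq0$. Let $f:\mathbb R^N\times\mathbb R^d\to[0,\infty)$ be measurable and $Q$-periodic in the first variable. Assume that, for some constants $C_1,C_2,L>0$,

$$C_1|\zeta|\le f(x,\zeta)\le C_2(1+|\zeta|),\qquad |f(x,\zeta)-f(x,\zeta')|\le L|\zeta-\zeta'|.$$

Write $\langle h\rangle$ for the mean of a periodic function $h$. The homogenized integrand $g=f_{\mathcal A\text{-hom}}$ and its recession function are

$$g(b)=\inf\Big\{\big\langle f(\cdot,b+w(\cdot))\big\rangle:\ R\in\mathbb N,\ w\in L^1_{RQ\text{-per}}(\mathbb R^N;\mathbb R^d),\ \mathcal Aw=0,\ \langle w\rangle=0\Big\},$$

$$g^\infty(b)=\limsup_{t\to\infty}\frac{g(tb)}t .$$

As an infimum of nonnegative $L$-Lipschitz functions, $g$ is nonnegative and $L$-Lipschitz. The same then holds for $g^\infty$, which is also positively $1$-homogeneous.

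Fix positive numbers $\varepsilon_n\to0$ and a finite measure $\mu=u^a\,dx+\mu^s\in\mathcal M(\Omega;\mathbb R^d)$ with $\mathcal A\mu=0$. Put

$$F_n(u)=\int_\Omega f\Big(\frac x{\varepsilon_n},u\Big)dx,\qquad G^s(\mu)=\int_\Omega g^\infty\Big(\frac{d\mu^s}{d|\mu^s|}\Big)d|\mu^s|,\qquad G(\mu)=\int_\Omega g(u^a)\,dx+G^s(\mu).$$

Call $(u_n)\subset L^1(\Omega;\mathbb R^d)$ *admissible* if $u_n\overset*\rightharpoonup\mu$ in $\mathcal M(\Omega;\mathbb R^d)$ and $\mathcal Au_n\to0$ in $W^{-1,q}(\Omega)$. Let $\mathcal F(\mu)$ be the infimum of $\liminf_nF_n(u_n)$ over the admissible sequences for which, in addition, $|u_n|\overset*\rightharpoonup\Lambda$ in $\mathcal M(\overline\Omega)$ for some $\Lambda$ with $\Lambda(\partial\Omega)=0$.

**Theorem.**

- (a) Every admissible sequence satisfies $\liminf_n F_n(u_n)\ge G(\mu)$.
- (b) Some admissible sequence satisfies $F_n(u_n)\to G(\mu)$.
- (c) $\mathcal F(\mu)=G(\mu)$.

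Part (c) is Theorem 1.1 of [MMS]. That paper also assumes that the characteristic cone $\bigcup_{\xi\ne0}\ker\mathbb A(\xi)$ spans $\mathbb R^d$. We do not need this assumption.

### Previous work

The analogue for growth of order $p>1$ is due to Braides, Fonseca and Leoni [BFL]. For linear growth, the proof in [MMS] is the only one I know at this level of generality. It follows the treatment of non-oscillating integrands by Rindler [R] and by Baía, Chermisi, Matias and Santos [BCMS], which rests on the rigidity of tangent measures at singular points.

Arroyo-Rabasa, De Philippis and Rindler [ADR] later treated non-oscillating integrands by another route. They combine generalized Young measures with the structure theorem of De Philippis and Rindler [DR] and the convexity theorem of Kirchheim and Kristensen [KK]. Arroyo-Rabasa and Aussedat [AA] recently gave an elementary proof of the structure theorem for constant-rank operators. Arroyo-Rabasa and Diermeier [AD] obtained homogenization for continuous *convex* integrands using two-scale Young measures.

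### What is new

The new step is a direct proof, without blow-up, that

$$g^\infty(\mu(K))\le\Phi(K)\qquad\text{for small compact sets $K$ of Lebesgue measure zero,}$$

where $\Phi$ is the limit of the energy densities.

A null set takes up no room. So any number $m$ of generic translates of the part of $u_n$ near $K$ fit on a torus essentially without overlap, and their energies add. If the translates are equidistributed, the errors made in the constraint by cutting off $u_n$ cancel up to $o(m)$. The cell formula then bounds $g(m\mu(K))$ by about $m\Phi(K)$.

The table compares the resulting proof with the arXiv version of [MMS].

| Step | In [MMS] | Here |
|---|---|---|
| Singular points | Besicovitch differentiation, special tangent measures and their rigidity | Fubini's theorem |
| Periodic competitor | Two cases according to the characteristic cone, rotated cubes, repeated periodization, a gluing lemma from [BCMS] | One sum of translates |
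| The $\limsup$ in $g^\infty$ | $\mathcal A$-quasiconvexity of $g$ and convexity along the cone, or a special choice of radii | The number of copies is a free parameter |
| Upper bound | Localization, subadditivity, Reshetnyak's continuity theorem | Direct construction |

The other ingredients are borrowed. The limit energy measure and its analysis at Lebesgue points come from Fonseca and Müller [FM92], and the Fourier projection from [FM99]. The smoothing in Section 4 is that of Meyers and Serrin [MS]. The fact that a singular measure is singular to almost all of its translates is classical; see [WY, P].

## 2. Preliminaries

We write $|E|$ for Lebesgue measure, $\|\lambda\|$ for the total variation norm, and $\mathbb T=\mathbb R^N/\mathbb Z^N$. Sets, functions and measures on $Q$ are also regarded as living on $\mathbb T$. Apart from basic measure theory, we use four textbook facts. In them, $D$ is a bounded open set.

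**(T1) Compact embedding.** Weak-$*$ convergence of a sequence in $\mathcal M(D)$ implies norm convergence in $W^{-1,q}(D)$. Indeed $q'>N$, so $W^{1,q'}_0(D)$ embeds compactly in $C_0(D)$.

**(T2) Mikhlin's theorem on the torus** (see [G]). A matrix function that is smooth and homogeneous of degree $-k$ on $\mathbb R^N\setminus\{0\}$, and is set equal to zero at the origin, is a bounded Fourier multiplier from $W^{-k,q}(\mathbb T)$ to $L^q(\mathbb T)$.

**(T3) Periodic averaging.** If $h\in L^1_{\rm loc}(\mathbb R^N)$ is $RQ$-periodic, then $h(\cdot/\varepsilon_n)\rightharpoonup\langle h\rangle$ weakly in $L^1(D)$.

**(T4) Lebesgue differentiation.** If $h\,dx$ is the absolutely continuous part of a finite measure $\lambda$, then $r^{-N}\,|\lambda-h(x_0)\,dx|(x_0+rQ)\to0$ as $r\to0$, for a.e. $x_0$.

**Lemma 1 (cut-off).** *Let $\nu_n\overset*\rightharpoonup\nu$ in $\mathcal M(D;\mathbb R^d)$ and $\mathcal A\nu_n\to0$ in $W^{-1,q}(D)$. Then $\mathcal A(\varphi\nu_n)\to\mathcal A(\varphi\nu)$ in $W^{-1,q}(D)$ for every $\varphi\in C_c^\infty(D)$.*

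*Proof.* We have $\mathcal A\nu=0$ and $\mathcal A(\varphi\nu_n)=\varphi\,\mathcal A\nu_n+\mathbb A(\nabla\varphi)\nu_n$. The first term tends to zero. By (T1), the second tends to $\mathbb A(\nabla\varphi)\nu=\mathcal A(\varphi\nu)$. ∎

Let $\Pi$ be the Fourier multiplier on $\mathbb T$ whose symbol at $\xi\in\mathbb Z^N$ is the orthogonal projection onto $(\ker\mathbb A(\xi))^\perp$. This symbol is real, even, and zero at $\xi=0$. Thus $\Pi$ preserves real fields, annihilates constants, commutes with translations and is a contraction on $L^2$. Moreover, $\Pi U$ has mean zero and $\mathcal A(U-\Pi U)=0$.

**Lemma 2 (projection).** *If $U\in\mathcal M(\mathbb T;\mathbb R^d)$ and $\mathcal AU\in W^{-1,q}(\mathbb T)$, then $\|\Pi U\|_{L^q}\le C\|\mathcal AU\|_{W^{-1,q}}$. If also $U\in L^1$, then for every $R\in\mathbb N$*

$$g\Big(\int_{\mathbb T}U\,dy\Big)\le\int_{\mathbb T}f(Ry,U(y))\,dy+L\|\Pi U\|_{L^1}.\tag{1}$$

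*Proof.* By the constant rank assumption, the Moore–Penrose inverse $\mathbb A(\xi)^\dagger$ is smooth for $\xi\ne0$. It is homogeneous of degree $-1$, and the symbol of $\Pi$ is $\mathbb A(\xi)^\dagger\mathbb A(\xi)$. So (T2) gives the estimate.

Now put $b=\int_{\mathbb T}U$. The field $w(x)=(U-\Pi U)(x/R)-b$ is a competitor for $g(b)$. Hence $g(b)\le\int_{\mathbb T}f(Ry,U-\Pi U)\,dy$, and (1) follows because $f$ is $L$-Lipschitz. ∎

In Lemma 1 with $D=Q$, all the distributions $\mathcal A(\varphi\nu_n)$ are supported in one compact subset of $Q$. They therefore converge in $W^{-1,q}(\mathbb T)$ as well, and Lemma 2 gives

$$\Pi(\varphi\nu_n)\to\Pi(\varphi\nu)\quad\text{in }L^q(\mathbb T).\tag{2}$$

**Lemma 3 (simple approximation of $\mu^s$).** *Let $\eta>0$. There are finitely many vectors $v_j$ and disjoint compact Lebesgue-null sets $K_j$, each contained in a cube $x_j+r_jQ\Subset\Omega$, such that the measures $\sigma_j=1_{K_j}|\mu^s|$ satisfy*

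$$\Big\|\mu^s-\sum_jv_j\sigma_j\Big\|<\eta,\qquad\Big|G^s(\mu)-\sum_jg^\infty(v_j)\|\sigma_j\|\Big|\le L\eta.\tag{3}$$

*Proof.* Approximate $d\mu^s/d|\mu^s|$ within $\eta/2$ in $L^1(|\mu^s|)$ by a simple function. Intersect its level sets with a Lebesgue-null set carrying $\mu^s$, and split them into countably many Borel pieces, each contained in a cube as above. Keep finitely many pieces and replace them by compact subsets, with a further $L^1(|\mu^s|)$ error less than $\eta/2$. This gives the first inequality. The second follows because $g^\infty$ is $L$-Lipschitz and $g^\infty(0)=0$. ∎

## 3. The lower bound

Let $(u_n)$ be admissible. It is bounded in $L^1$, so every subsequence has a further subsequence along which

$$f(x/\varepsilon_n,u_n)\,1_\Omega\,dx\overset*\rightharpoonup\Phi\quad\text{in }\mathcal M(\overline\Omega).$$

We work along any such subsequence and prove that

$$\Phi(\Omega)\ge G(\mu).\tag{4}$$

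Since $F_n(u_n)\to\Phi(\overline\Omega)$, this implies (a).

Given a cube $x_0+rQ\Subset\Omega$, define measures on $Q$ by

$$\nu(E)=r^{-N}\mu(x_0+rE),\qquad\Psi(E)=r^{-N}\Phi(x_0+rE).\tag{5}$$

**Proposition 4 (packing inequality).** *Let $K\subset Q$ be compact, and let $\varphi\in C_c^\infty(Q;[0,1])$ equal $1$ near $K$. Put $S=\operatorname{supp}\varphi$, $z=\Pi(\varphi\nu)$ and $C_3=1+L/C_1$. If $a_1,\dots,a_m\in\mathbb T$ and the sets $K+a_i$ are pairwise disjoint in $\mathbb T$, then*

$$g\Big(m\int\varphi\,d\nu\Big)\le m\Psi(K)+C_3\,m\Psi(S\setminus K)+C_2(1-m|K|)+L\Big\|\sum_{i=1}^m z(\cdot-a_i)\Big\|_{L^1(\mathbb T)}.\tag{6}$$

*Proof.* We first align the cube with the period of $f$. Choose $x_n\in\varepsilon_n\mathbb Z^N$ and $R_n\in\mathbb N$ with $x_n\to x_0$ and $r_n:=R_n\varepsilon_n\to r$. For large $n$ and $y\in Q$, put

$$w_n(y)=u_n(x_n+r_ny),\qquad e_n(y)=f(R_ny,w_n(y))=f\Big(\frac{x_n+r_ny}{\varepsilon_n},u_n(x_n+r_ny)\Big).$$

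For $\phi\in C_0(Q)$ extended by zero, $\phi((\cdot-x_n)/r_n)\to\phi((\cdot-x_0)/r)$ uniformly. A change of variables therefore gives $w_n\overset*\rightharpoonup\nu$ and $e_n\overset*\rightharpoonup\Psi$ on $Q$. It also gives $\mathcal Aw_n\to0$ in $W^{-1,q}(Q)$, since $r_n\to r>0$. By (2), $z_n:=\Pi(\varphi w_n)\to z$ in $L^q(\mathbb T)$.

Since $R_n\to\infty$, we can choose $a_{i,n}\in R_n^{-1}\mathbb Z^N$ with $a_{i,n}\to a_i$. Translation by $a_{i,n}$ leaves $y\mapsto f(R_ny,\zeta)$ unchanged. Choose an open set $V$ with $K\subset V\subset\{\varphi=1\}$ such that the compact sets $\overline V+a_i$ are pairwise disjoint. For large $n$, the sets $V+a_{i,n}$ are then pairwise disjoint too. On $\mathbb T$ define

$$U_n=\sum_{i=1}^m(\varphi w_n)(\cdot-a_{i,n}),\qquad\widetilde U_n=\sum_{i=1}^m(1_Vw_n)(\cdot-a_{i,n}).$$

Disjointness and $f(\cdot,0)\le C_2$ give

$$\int_{\mathbb T}f(R_ny,\widetilde U_n)\,dy\le m\int_Ve_n+C_2(1-m|V|)\le m\int_Se_n+C_2(1-m|K|).$$

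Coercivity gives

$$\|U_n-\widetilde U_n\|_{L^1}\le m\int_{S\setminus V}|w_n|\le\frac m{C_1}\int_{S\setminus V}e_n .$$

Apply (1) to $U_n$ with $R=R_n$, and use the Lipschitz bound on $f$:

$$g\Big(m\int\varphi w_n\Big)\le m\int_Se_n+\frac{Lm}{C_1}\int_{S\setminus V}e_n+C_2(1-m|K|)+L\Big\|\sum_iz_n(\cdot-a_{i,n})\Big\|_{L^1}.$$

The sets $S$ and $S\setminus V$ are compact, so

$$\limsup_n\int_Se_n\le\Psi(K)+\Psi(S\setminus K),\qquad\limsup_n\int_{S\setminus V}e_n\le\Psi(S\setminus K).$$

Also $z_n(\cdot-a_{i,n})\to z(\cdot-a_i)$ in $L^1$. Letting $n\to\infty$ gives (6). ∎

### One copy: the absolutely continuous part

Let $\Phi^a$ be the density of the absolutely continuous part of $\Phi$. Let $x_0\in\Omega$ be a point where (T4) holds for both $\mu$ and $\Phi$, and put $b=u^a(x_0)$ and $c=\Phi^a(x_0)$. As $r\to0$, the measures in (5) satisfy $\nu\to b\,dy$ and $\Psi\to c\,dy$ in total variation on $Q$.

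Fix $K$ and $\varphi$ as in Proposition 4. Since $\mathcal A\nu=0$ for every $r$, (2) gives $z\to\Pi(\varphi b)$ in $L^1$ as $r\to0$. Furthermore,

$$\|\Pi(\varphi b)\|_{L^1}=\|\Pi((1-\varphi)b)\|_{L^1}\le\|(1-\varphi)b\|_{L^2}\le|b|(1-|K|)^{1/2}.$$

Take $m=1$ and $a_1=0$ in (6), and let $r\to0$:

$$g\Big(b\int\varphi\,dy\Big)\le c+(C_3c+C_2)(1-|K|)+L|b|(1-|K|)^{1/2}.$$

Letting $|K|\to1$ gives $g(b)\le c$. Thus

$$g(u^a)\le\Phi^a\quad\text{a.e. in }\Omega.\tag{7}$$

### Many copies: the singular part

Now keep the cube $x_0+rQ\Subset\Omega$ fixed. Let $E\subset Q$ be compact with $|E|=0$. We claim that

$$g^\infty(\nu(E))\le\Psi(E).\tag{8}$$

Fix $\varphi\in C_c^\infty(Q;[0,1])$ equal to $1$ near $E$, and let $S$ and $z$ be as in Proposition 4.

*Choosing the translates.* By Fubini's theorem,

$$\int_{\mathbb T}\Psi(E+a)\,da=|E|\,\Psi(\mathbb T)=0,$$

so $\Psi(E+a)=0$ for a.e. $a\in\mathbb T$. For $\ell\in\mathbb N$, divide $\mathbb T$ into $m=\ell^N$ cubes $Q_i$ of side $1/\ell$. Almost every $(a_1,\dots,a_m)\in Q_1\times\dots\times Q_m$ satisfies $\Psi(E+a_i-a_j)=0$ for all $i\ne j$. Fix such points and put

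$$E'=E\setminus\bigcup_{i\ne j}(E+a_i-a_j).$$

Then $\Psi(E')=\Psi(E)$, and the sets $E'+a_i$ are pairwise disjoint. Apply (6) to compact sets $K\subset E'$ with $\Psi(K)\to\Psi(E)$, and divide by $m$:

$$\frac1m\,g\Big(m\int\varphi\,d\nu\Big)\le\Psi(E)+C_3\Psi(S\setminus E)+\frac{C_2}m+L\Big\|\frac1m\sum_iz(\cdot-a_i)\Big\|_{L^1}.\tag{9}$$

*Letting $\ell\to\infty$.* The function $z\in L^1(\mathbb T)$ has mean zero and does not depend on $\ell$. Hence

$$\Big\|\frac1m\sum_iz(\cdot-a_i)\Big\|_{L^1}=\Big\|\sum_i\int_{Q_i}\big(z(\cdot-a_i)-z(\cdot-a)\big)\,da\Big\|_{L^1}\le\sup_{|h|\le\sqrt N/\ell}\|z(\cdot-h)-z\|_{L^1}\longrightarrow0 .$$

Since $g$ is Lipschitz and $(\ell+1)^N/\ell^N\to1$, the upper limit defining $g^\infty$ can be computed along $t=\ell^N$. So (9) yields

$$g^\infty\Big(\int\varphi\,d\nu\Big)\le\Psi(E)+C_3\Psi(S\setminus E).$$

Finally, let the support $S$ shrink to $E$. Then $\int\varphi\,d\nu\to\nu(E)$ and $\Psi(S\setminus E)\to0$, which proves (8).

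### Proof of (4)

Take $K_j$, $v_j$ and $\sigma_j$ from Lemma 3. By (8) and the homogeneity of $g^\infty$, we have $g^\infty(\mu(K_j))\le\Phi(K_j)$. The first inequality in (3) gives $\sum_j\big|\mu(K_j)-v_j\|\sigma_j\|\big|<\eta$. Together with the second, it yields

$$\sum_j\Phi(K_j)\ge\sum_jg^\infty(v_j)\|\sigma_j\|-L\eta\ge G^s(\mu)-2L\eta.$$

The $K_j$ are disjoint null sets, so (7) gives

$$\Phi(\Omega)\ge\int_\Omega\Phi^a\,dx+\sum_j\Phi(K_j)\ge G(\mu)-2L\eta .$$

Letting $\eta\to0$ proves (4), and hence (a). ∎

## 4. The upper bound

For $u\in L^1(\Omega;\mathbb R^d)$, put

$$\Delta(u)=\|u-\mu\|_{W^{-1,q}(\Omega)}+\|\mathcal Au\|_{W^{-1,q}(\Omega)}\in[0,\infty].$$

**Step 1: smoothing.** *There are $u^\delta\in L^1(\Omega;\mathbb R^d)$ with $\Delta(u^\delta)\to0$ and $\limsup\int_\Omega g(u^\delta)\,dx\le G(\mu)$ as $\delta\to0$.*

Let $(\psi_i)_{i\ge1}\subset C_c^\infty(\Omega;[0,1])$ be a locally finite partition of unity on $\Omega$. The measures $\tau_i=\mathcal A(\psi_i\mu)=\mathbb A(\nabla\psi_i)\mu$ have compact support, and $\sum_i\tau_i=0$. Choose standard mollifiers $\rho_i\geq0$, of radius less than both $\delta$ and $\operatorname{dist}(\operatorname{supp}\psi_i,\partial\Omega)$, such that

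$$\|\rho_i*(\psi_iu^a)-\psi_iu^a\|_{L^1}+\|\rho_i*\tau_i-\tau_i\|_{W^{-1,q}(\Omega)}\le2^{-i}\delta .$$

This is possible by (T1). For a finite measure $\lambda$ on $\Omega$, set

$$T_\delta\lambda=\sum_i\rho_i*(\psi_i\lambda).$$

The map $T_\delta$ is linear, preserves positivity, and satisfies $\|T_\delta\lambda\|_{L^1}\le\|\lambda\|$. Since functions in $C_0(\Omega)$ are uniformly continuous, $T_\delta\lambda\overset*\rightharpoonup\lambda$ as $\delta\to0$.

Put $u^\delta=T_\delta\mu$. Then $\mathcal Au^\delta=\sum_i(\rho_i*\tau_i-\tau_i)$ has norm at most $\delta$ in $W^{-1,q}(\Omega)$. Together with (T1), this gives $\Delta(u^\delta)\to0$.

To estimate the energy, fix $\eta>0$ and take $K_j$, $v_j$ and $\sigma_j$ from Lemma 3. By the definition of $g^\infty$, there is a constant $C_\eta$ such that

$$g(tv_j)\le C_\eta+t\,(g^\infty(v_j)+\eta)\qquad\text{for all }t\ge0\text{ and all }j.$$

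The function $T_\delta\sigma_j\ge0$ vanishes outside the $\delta$-neighbourhood of $K_j$. For small $\delta$ these neighbourhoods are disjoint subsets of $\Omega$. Their union $V_\delta$ satisfies $|V_\delta|\to0$, because the $K_j$ are compact and null. Hence the function

$$\tilde u^\delta=1_{\Omega\setminus V_\delta}\,u^a+\sum_jv_j\,T_\delta\sigma_j$$

satisfies

$$\int_\Omega g(\tilde u^\delta)\,dx\le\int_\Omega g(u^a)\,dx+C_\eta|V_\delta|+\sum_j(g^\infty(v_j)+\eta)\|\sigma_j\|.$$

By $\|T_\delta u^a-u^a\|_{L^1}\le\delta$ and (3), it also satisfies

$$\|u^\delta-\tilde u^\delta\|_{L^1}\le\delta+\int_{V_\delta}|u^a|\,dx+\eta .$$

Using (3) again and the Lipschitz bound on $g$, we obtain

$$\limsup_{\delta\to0}\int_\Omega g(u^\delta)\,dx\le G(\mu)+(2L+\|\mu^s\|)\eta.$$

As $\eta$ is arbitrary, Step 1 follows.

**Step 2: adding correctors.** *If $\Delta(u)<\infty$ and $\eta>0$, there are $u_n\in L^1(\Omega;\mathbb R^d)$ with*

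$$\Delta(u_n)\to\Delta(u),\qquad\limsup_nF_n(u_n)\le\int_\Omega g(u)\,dx+(|\Omega|+3L)\eta .$$

Choose a finite Borel partition $(E_i)$ of $\Omega$ and a simple function $s=\sum_ib_i1_{E_i}$ with $\|u-s\|_{L^1}<\eta$. For each $i$, choose a competitor $w^i$ for $g(b_i)$ with $\langle f(\cdot,b_i+w^i)\rangle\le g(b_i)+\eta$. Then choose $\theta_i\in C_c^\infty(\Omega)$ with $\sum_i\langle|w^i|\rangle\,\|\theta_i-1_{E_i}\|_{L^1}<\eta$. Put

$$w^i_n=w^i(\cdot/\varepsilon_n),\qquad u_n=u+\sum_i\theta_iw^i_n .$$

Each $w_n^i$ is $\mathcal A$-free, and $w_n^i\rightharpoonup0$ by (T3). So (T1) and Lemma 1 give $\Delta(u_n)\to\Delta(u)$. The Lipschitz bound on $f$ gives

$$F_n(u_n)\le\sum_i\int_{E_i}f\Big(\frac x{\varepsilon_n},b_i+w_n^i\Big)dx+L\|u-s\|_{L^1}+L\sum_i\int_\Omega|\theta_i-1_{E_i}|\,|w_n^i|\,dx .$$

By (T3), the upper limit of the right side is at most $\int_\Omega g(s)\,dx+(|\Omega|+2L)\eta$. Since $\int_\Omega g(s)\le\int_\Omega g(u)+L\eta$, Step 2 follows.

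**Proof of (b).** Apply Step 2 to $u=u^\delta$, with $\delta$ and $\eta$ arbitrarily small. This shows that

$$\inf_{u\in L^1}\Big[\Delta(u)+\big(F_n(u)-G(\mu)\big)^+\Big]\longrightarrow0\qquad\text{as }n\to\infty.$$

Choose $u_n$ within $1/n$ of this infimum. Then $\Delta(u_n)\to0$ and $\limsup_nF_n(u_n)\le G(\mu)$. By coercivity, $(u_n)$ is bounded in $L^1$. It converges to $\mu$ in distributions, and hence weakly-$*$. So it is admissible, and (a) gives $F_n(u_n)\to G(\mu)$. ∎

**Proof of (c).** Part (a) gives $\mathcal F(\mu)\ge G(\mu)$. For the converse, take the sequence from (b). Choose a subsequence $(n_j)$ along which $|u_n|$ and the energy densities converge weakly-$*$ in $\mathcal M(\overline\Omega)$, to $\Lambda$ and $\Phi$ respectively. By (4),

$$\Phi(\overline\Omega)=G(\mu)\le\Phi(\Omega),$$

so $\Phi(\partial\Omega)=0$. Coercivity gives $C_1\Lambda\le\Phi$, and therefore $\Lambda(\partial\Omega)=0$.

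To obtain a full sequence, put $\hat u_n=u_{n_j}$ for $n_{j-1}<n\le n_j$, with $n_0=0$. Then $(\hat u_n)$ is admissible and $|\hat u_n|\overset*\rightharpoonup\Lambda$. Hence

$$\mathcal F(\mu)\le\liminf_nF_n(\hat u_n)\le\lim_jF_{n_j}(u_{n_j})=G(\mu).\qquad∎$$

**Remark (higher order).** The theorem also holds for homogeneous constant-rank operators $\mathcal A=\sum_{|\alpha|=k}A_\alpha\partial^\alpha$, with the constraint measured in $W^{-k,q}$. Only two points of the proof change.

1. The product rule becomes $\mathcal A(\varphi\nu)=\varphi\mathcal A\nu+\sum_{|\beta|<k}\partial^\beta(c_\beta\nu)$, with smooth matrices $c_\beta$ supported in $\operatorname{supp}\varphi$. Applying (T1) to the measures $c_\beta\nu$ gives Lemma 1, and the choice of mollifiers in Step 1, in $W^{-k,q}$.
2. In Lemma 2, $\mathbb A^\dagger$ is homogeneous of degree $-k$, and (T2) applies as stated.

By contrast, the rigidity of tangent measures used in [BCMS, MMS] depends on the operator being of first order, as explained in the introduction of [ADR].
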